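\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\kl}{kl}
\title{Rigid varieties with prescribed real structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act faithfully on a projective manifold $V$ of dimension $n\ge2$ by holomorphic and anti-holomorphic maps. We construct infinitesimally rigid $n$-folds with ample canonical class which have the same fundamental group and the same real parts as $V$, and whose full group of holomorphic and anti-holomorphic automorphisms is $G$. In particular, every closed manifold of dimension $\ge2$ is the real part of a simply connected rigid variety with exactly one real structure, and this structure can be made arbitrarily far from maximal.
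\end{abstract}

\maketitle

\section{Introduction}

The topology of real varieties is usually studied one complex deformation class at a time. A class need not contain a real variety. If it contains some, none of them need be \emph{maximal}, that is, attain the Smith--Thom bound
$$\dim H_*(X_\R;\Z/2)\le\dim H_*(X;\Z/2).$$
Both facts were established by Kharlamov and Kulikov \cite{KK1} by means of rigid surfaces. They found a ball quotient without anti-holomorphic automorphisms, a second one whose real structure is unique up to conjugation and is not maximal, and a third one with two non-equivalent real structures.

Further classes without real members were found in \cite{Ca,BCG,KK2,KK3}; the examples in these papers have infinite fundamental groups. On the holomorphic side, Lubotzky and Stover \cite{LS} realized every finite group as the automorphism group of a two-dimensional ball quotient. These constructions do not prescribe the real part, and for ball quotients it is restricted: it contains no sphere, projective plane, torus or Klein bottle \cite[Theorem 5.2]{KK1}.

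We show that rigidity by itself imposes no restriction at all. Let $\Kl(X)$ be the group of holomorphic and anti-holomorphic automorphisms of $X$, and let $\kl:\Kl(X)\to\Z/2$ be the homomorphism whose kernel consists of the holomorphic ones. A real structure is an involution $\sigma$ with $\kl\sigma\neq0$, and its real part is the fixed point set $X^\sigma$.

\begin{theorem}\label{main}
Let $V$ be a connected projective manifold of dimension $n\ge2$, and let $G\subset\Kl(V)$ be a finite subgroup. There are a connected projective $n$-fold $X$ with an action of $G$ and a smooth equivariant map $X\to V$ such that
\begin{enumerate}
\item[(i)] $X$ is nonsingular, $K_X$ is ample, and $H^1(X,T_X)=0$;
\item[(ii)] the action gives an isomorphism $G\to\Kl(X)$ compatible with $\kl$;
\item[(iii)] $\pi_1(X)\to\pi_1(V)$ is an isomorphism;
\item[(iv)] $X^\sigma\to V^\sigma$ is a diffeomorphism for each real structure $\sigma\in G$.
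\end{enumerate}
Moreover, $b_2(X)$ can be made arbitrarily large.
\end{theorem}

We call a variety satisfying (i) \emph{rigid}. It is an isolated point of the moduli space of canonically polarized manifolds. For $n=2$ it is the only member of its deformation class, see \cite{BC}. For $n\ge3$ the same holds for deformations in K\"ahler families, by \cite{LL}.

Two consequences are proved in Section 5. In each dimension $n\ge2$, every finite group with a homomorphism to $\Z/2$ is the pair $(\Kl,\kl)$ of a simply connected rigid variety. Also, the Nash--Tognoli theorem has a rigid form: every closed $n$-manifold is the real part of a simply connected rigid variety with $\Kl=\Z/2$. Its Smith--Thom deficiency can be made as large as we wish. Thus the second phenomenon of \cite{KK1} occurs with trivial fundamental group and with any real part.

Like \cite{Hi,KK1}, we use coverings branched along an arrangement, but ours are not Galois. They are given by equations $\ph_i=f_i(t_i)$, where the $\ph_i$ are pencils on $V$ and the $f_i$ are rational functions of one variable. Their singular points come from coincidences of critical values, as on Chmutov's surfaces \cite{Ch}. The idea of fixing algebraic numbers by incidences goes back to von Staudt; it was applied to abelian coverings by Vakil \cite{Va} and by B\"ohning, von Bothmer and Pignatelli \cite{BBP}. See also Paranjape's rigid branch divisors \cite{Pa}.

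The pencils are chosen in Section 1 and the coverings are constructed in Section 2. Section 3 proves rigidity. Section 4 describes the automorphisms and the real parts. Section 5 contains examples and remarks.

\section{Arrangements of pencils}

\subsection*{Good systems}
Consider finitely many pencils $\ph_i=A_i/B_i$ on a projective $n$-fold, where $A_i,B_i$ are sections of a line bundle. Denote by $Z_i=\{A_i=B_i=0\}$ the base loci and by $D_{i,a}=\{A_i=aB_i\}$ the members. Given sets of \emph{values} $\Sigma_i\subset\C$, put
$$J(v)=\{i: v\in Z_i\},\qquad I(v)=\{i\notin J(v):\ph_i(v)\in\Sigma_i\}.$$
We call the system \emph{good} if at each point $v$ one of the following holds:
\begin{enumerate}
\item[(a)] the differentials $d\ph_i$, $i\in I(v)$, and $dA_j,dB_j$, $j\in J(v)$, are linearly independent;
\item[(b)] $J(v)=\emptyset$, $|I(v)|=n+1$, and any $n$ of the $d\ph_i$, $i\in I(v)$, are linearly independent.
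\end{enumerate}
In case (b) we call $v$ a \emph{junction} of \emph{type} $I=I(v)$, with \emph{values} $\ph_i(v)$, $i\in I$. Near $v$ these functions satisfy one equation $\Phi(\ph_I)=0$. It gives a relation $\sum_{i\in I}\lambda_i\,d\ph_i=0$ in which no $\lambda_i=\partial\Phi/\partial\ph_i$ vanishes.

\begin{lemma}\label{open}
Consider a good system with finite sets $\Sigma_i\ni0$.

{\rm(i)} For each $i$ there is a finite subset of $\C$ such that adding to $\Sigma_i$ numbers outside this subset preserves goodness and creates no junction.

{\rm(ii)} For small $\rho$, adding the disc $|a|\le\rho$ to all the $\Sigma_i$ preserves goodness. Each junction of the new system lies in a prescribed neighborhood of an old junction, and has the same type and the same values outside the disc.
\end{lemma}

\begin{proof}
(i) The conditions on $Z_i$ do not change. Off $Z_i$, a general member is transversal to the strata cut out by the other pencils, and misses the zero-dimensional ones.

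(ii) Fix $v_0$. For $v$ near $v_0$ and small $\rho$, we have $J(v)\subset J(v_0)$ and $I(v)\subset I(v_0)\cup J(v_0)$. If $j\in I(v)\cap J(v_0)$, then $d\ph_j$ is proportional to $dA_j-\ph_j(v)dB_j$. So the required independence holds near $v_0$, and junctions occur there only if $v_0$ is one. It remains to use compactness.
\end{proof}

\subsection*{The model}
We define $2n+1$ pencils of hyperplanes in $\PP^n$, over $\Q$. They are indexed by $\{0\}\sqcup\beta_0\sqcup\beta_1$, where $|\beta_\kappa|=n$. The sets $\{0\}\cup\beta_\kappa$, $\kappa=0,1$, are called \emph{blocks}. In each $\beta_\kappa$ we distinguish two elements $y,z$. Take general linear forms $A_i$ subject to $A_0=\sum_{i\in\beta_\kappa}A_i$ for $\kappa=0,1$, and a general form $B_0$. For $i\in\beta_\kappa$ put
$$B_i=B_0+\sum_{k\in\beta_\kappa\setminus\{i\}}\mu_{ik}A_k,\qquad \mu_{yz}=\kappa,\quad\mu_{zy}=0,$$
the other $\mu_{ik}$ being general. For $|b|<1$ we then have
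\begin{align}
\ph_0&=\ph_i&&\text{on the line }\textstyle\bigcap_{k\in\beta_\kappa\setminus\{i\}}D_{k,0},\label{copy}\\
\ph_0&=b+(1+\kappa b)\ph_y&&\text{on the line }\textstyle D_{z,b}\cap\bigcap_{k\in\beta_\kappa\setminus\{y,z\}}D_{k,0}.\label{mult}
\end{align}
On each of these lines the two pencils involved have no base point and are projective coordinates.

\begin{lemma}
With $\Sigma_i=\{0\}$ the model is good. It has two junctions $o_0,o_1$, whose types are the two blocks.
\end{lemma}

\begin{proof}
The hyperplanes $A_i=0$ cross normally except at the two points $o_\kappa$, where the forms of a block vanish. Goodness depends on $B_i$ only up to rescaling and adding a multiple of $A_i$. Up to these operations $B_i$ is a general form, except that $B_y$ and $B_z$ are general forms through the points
$$\{A_k=0\ (k\in\beta_\kappa\setminus\{z\}),\ B_0+\kappa A_z=0\},\qquad\{A_k=0\ (k\in\beta_\kappa\setminus\{y\}),\ B_0=0\},$$
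respectively. Each of these points lies on exactly $n-1$ of the hyperplanes $A_k=0$.

Introduce first $Z_0$, then the four base loci $Z_y,Z_z$, and then the others. At each step the point imposed on $B_i$, if there is one, is not a stratum of the system obtained so far. So $B_i$ vanishes identically on no stratum, which is what is needed.
\end{proof}

Using Lemma \ref{open}(i), add to the values of each pencil a set $T_i=\{b_i,b_i',\bar b_i,\bar b_i'\}$, where $b_i\ne b_i'$ are algebraic numbers in the upper half-plane. We call these four values \emph{heavy}.

\subsection*{Pencils on $V$}
Put $G_0=G\cap\ker\kl$, $e=|G_0|$ and $U=V/G_0$. Let $\Delta\subset V$ be the union of the divisors fixed pointwise by nontrivial elements of $G_0$, and let $\mathcal Q=T_V(e\Delta)/T_V$.

\begin{lemma}\label{prep}
In proving Theorem \ref{main} we may assume that $V$ and the action are defined over $\overline\Q$ (with the elements of $G\setminus G_0$ acting anti-linearly), and that $H^0(V,\mathcal Q)=0$.
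\end{lemma}

\begin{proof}
The product of the $G$-translates of a very ample bundle is $G$-linearized. Choose a finite $G$-stable spanning set of its sections. This embeds $V$ in a projective space on which $G$ acts by permutations of coordinates, composed with conjugation for elements of $G\setminus G_0$. The $G$-fixed points of the Hilbert scheme form a real algebraic set defined over $\Q$, so the algebraic points are dense among them. A $G$-invariant subvariety close to $V$ is equivariantly diffeomorphic to $V$ by the nearest point projection. This gives the first assertion.

Let $s\ne0$ be a section of $\mathcal Q$. At a general point $x$ of some component of $\Delta$, its local lifts to $T_V(e\Delta)$ vanish to order less than $e$. Choose such an algebraic point $x$ outside all the real parts, and let $\pi$ blow up its $G$-orbit. This changes neither $\pi_1$ nor the real parts.

The new $\Delta$ is the strict transform of the old one. Hence the new sheaf $T(e\Delta)$ lies in the subsheaf of $\pi^*T_V(e\Delta)$ of sections vanishing to order $e$ on the exceptional divisor. It follows that the sections of the new $\mathcal Q$ inject into $H^0(\pi^*\mathcal Q)=H^0(\mathcal Q)$, and that the image does not contain $s$. We conclude by induction on $h^0(\mathcal Q)$.
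\end{proof}

If $G\ne G_0$, then $U$ has a real structure. Fix a very ample bundle $H_0$ on $U$, defined over $\overline\Q$ and real if $G\neq G_0$, whose pull-back to $V$ is also very ample. Pull-backs are denoted by the same letters throughout.

Take $2n+2$ copies of the model, called \emph{clusters}. They contain $r=(2n+2)(2n+1)$ pencils in all. A set $I$ of $n+1$ indices from distinct clusters is called \emph{transversal}. A \emph{mark} is a pair $(I,b)$, where $I$ is transversal and $b\in\C^I$ is either zero or has exactly one nonzero entry, which is a heavy value of the corresponding pencil.

For each mark choose an algebraic point $Q_{I,b}\in V$ with trivial stabilizer in $G$, so that their orbits are distinct. The points of these orbits are called \emph{marked}. Put $H=NH_0$, where $N$ is even and large in terms of the data chosen so far. In particular, we require that $N$ exceed $20$ times the number of marked points, that $H^1(V,H)=0$, and that $H^0(V,T_V(e\Delta)\otimes H^{-1})=0$.

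\begin{lemma}\label{maps}
There are finite morphisms $\pi_c:V\to U\to\PP^n$, one for each cluster $c$, defined over $\overline\Q$ and with $\pi_c^*\OO(1)=H$, such that the $r$ pencils pulled back from the models have the following properties.
\begin{enumerate}
\item[(i)] $\ph_i\circ g=\overline{\ph_i}$ for $g\in G\setminus G_0$, and no $Z_i$ meets the real part of a real structure $\sigma\in G$.
\item[(ii)] With the values $\{0\}\cup T_i$ the system is good. Its junctions are the points of the fibers $\pi_c^{-1}(o_\kappa)$ and the marked points. The point $Q_{I,b}$ has type $I$ and values $b$.
\item[(iii)] For transversal $I$, the map $\ph_I:U\dashrightarrow(\PP^1)^{n+1}$ is an immersion outside a subset of codimension $2$.
\item[(iv)] For any two unmarked points in different $G_0$-orbits, at least two of the pencils have no member through both points.
\end{enumerate}
\end{lemma}

\begin{proof}
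Each $\pi_c$ is given by $n+1$ sections of $H$ on $U$. Impose the linear conditions $A_i=b_iB_i$, $i\in I$, at $Q_{I,b}$, and, if $G\ne G_0$, the conjugate conditions at the conjugate point of $U$. At each marked point this puts at most one condition on each $\pi_c$. For large $N$ there is no further constraint on the $1$-jets at the marked points. There is also none on the values at two other points of $U$, or on the $1$-jet at another smooth point. We claim that a general solution satisfies (ii)--(iv).

At a marked point, (ii) holds because the $1$-jets are general. Elsewhere, by the Bertini--Sard theorem, the sections have no common zero, and the map $(\pi_c)_c$ from $V$ is transversal to all products of strata of the models. This gives (ii).

Property (iii) holds because $U$ is normal and the $(n+1)\times n$ matrices of rank less than $n$ have codimension $2$. For (iv), use one pencil from each cluster. A pair of points violating (iv) imposes at least $2n+1$ independent conditions, while pairs depend on $2n$ parameters.

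If $G\ne G_0$, we take the sections real. We may assume that $(1:0:\dots:0)$ is not a base point of the model. The marked points are not real in $U$. Hence some sum of squares $s$ of real sections of $\frac N2H_0$ vanishes at all of them and nowhere on $U_\R$. The tuple $(s,0,\dots,0)$ satisfies our linear conditions. A general real algebraic solution close to it maps $U_\R$ near $(1:0:\dots:0)$, which gives (i).
\end{proof}

Choose a small connected neighborhood $\mathcal N_Q$ of each marked point $Q$, on which any $n$ of the functions $\ph_i$, $i\in I(Q)$, are coordinates. Fix $\rho<1$ so small that the disc $|a|\le\rho$ contains no heavy value and Lemma \ref{open}(ii) applies both to the model and to $V$. Values in this disc are called \emph{light}. With all light and heavy values allowed, the junctions on $V$ are of two kinds:
\begin{itemize}
\item \emph{block junctions}: the type is a block of a cluster $c$, all the values are light, and any $n$ of the corresponding members meet exactly in a fiber of $\pi_c$, which consists of junctions with the same type and values;
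\item junctions in some $\mathcal N_Q$: they have the same type as $Q$ and the same heavy value as $Q$, if there is one, and their other values are light.
\end{itemize}

\subsection*{The light values}
For a mark $(I,b)$, consider the algebraic points $P$ in the neighborhood of $Q_{I,b}$ such that $\ph_i(P)=b_i$ if $b_i\ne0$, and $|\ph_i(P)|<\rho/4$ for the other $i\in I$. They are Zariski dense in $V$ if $b=0$. Otherwise they are Zariski dense in the smooth connected divisor $D_{i,b_i}$, $b_i\neq0$. Select finitely many of them, including $Q_{I,b}$, so that the following conditions hold. We call them \emph{test points}.
\begin{enumerate}
\item[(T1)] If $b_i\ne0$, a section of $H$ on $D_{i,b_i}$ which vanishes at the test points is zero.
\item[(T2)] If $b=0$ and $w_i\in\langle A_i,B_i\rangle$, the relation $\sum_{i\in I}\lambda_iw_i/B_i^2=0$ holds near $Q_{I,0}$ as soon as it holds at the test points.
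\item[(T3)] If $b=0$, the same is true for the relation $\sum_{i\in I}\lambda_i\dot\ph_i=0$. Here $\ph_i+\eps\dot\ph_i$ is the expression, in a local trivialization, of a first order deformation of $V$ together with the triples $(H,A_i,B_i)$, $i\in I$. The deformation of $H$ may depend on $i$.
\end{enumerate}
The sum in (T3) does not depend on the trivialization, because $\sum\lambda_id\ph_i=0$. The selection is possible because in each case we impose linear conditions on a finite-dimensional vector space. Let $S_0$ be the set of light values of the test points and of their conjugates.

\begin{lemma}\label{arith}
There is a finite, conjugation invariant set $S$ of numbers of modulus less than $\rho$, containing $S_0$ and three real numbers $0,s,2s$, with the following property. Let $\delta:S\to\C$ be such that, for all $b\in S$ and $\kappa=0,1$, the function
$$\theta_{b,\kappa}(a)=\delta\bigl(b+(1+\kappa b)a\bigr)-(1+\kappa b)\delta(a)$$
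agrees, where it is defined, with a polynomial of degree $\le2$. Then $\delta$ agrees with a polynomial of degree $\le2$.
\end{lemma}

\begin{proof}
Write $a\circ b=a+b+ab$. For $\alpha\in S_0$, normalize its minimal polynomial $\sum c_kx^k\in\Q[x]$ so that $\sum|c_k|<\rho/4$, in the same way for $\alpha$ and $\bar\alpha$. Let $S'$ consist of the numbers met in evaluating these polynomials at their roots $\alpha\in S_0$: the $c_k$, the powers $\alpha^k$ with $k\ge1$, the products $c_k\alpha^k$, and the partial sums. For each product $ab$ formed in this evaluation, include also $a+b$ and $a\circ b$.

Take a small rational $s>0$ and put $S''=\{0,s,2s,3s\}$. Let $\Lambda$ be a finite arithmetic progression of rationals in $[-\rho/2,\rho/2]$ containing its own step, the $c_k$, $S''+S''$ and $S''\circ S''$. Put
$$S=S'\cup(S'+S'')\cup(S'\circ S'')\cup\Lambda.$$

Translation by the step shows that $\delta|_\Lambda$ is a polynomial of degree $\le3$. Subtracting a quadratic polynomial, we may assume that it is $\gamma a^3$. Then $\theta_{s,1}$ is given on $S''$ by a cubic polynomial with leading coefficient $\gamma((1+s)^3-(1+s))$. Hence $\gamma=0$.

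For $b\in S''$ the polynomials $\theta_{b,\kappa}$ vanish on $S''$, and therefore identically. Thus
\begin{equation}\label{shift}
\delta(a+b)=\delta(a),\qquad\delta(a\circ b)=(1+b)\delta(a)\qquad(a\in S',\ b\in S'').
\end{equation}
For $b\in S'$, these formulas determine $\theta_{b,\kappa}$ on $S''$, and give $\theta_{b,\kappa}(a)=(1+\kappa a)\delta(b)$ identically. So, whenever the arguments belong to $S'$,
$$\delta(a+b)=\delta(a)+\delta(b),\qquad\delta(a\circ b)=(1+b)\delta(a)+(1+a)\delta(b).$$
Since $a\circ b=(a+b)+ab$, the Leibniz rule holds for each product used in the evaluation. Consequently $0=\delta(0)=(\sum kc_k\alpha^{k-1})\delta(\alpha)$, and $\delta(\alpha)=0$. So $\delta$ vanishes on $S'$ and, by \eqref{shift}, on $S$.
\end{proof}

From now on the values of the $i$-th pencil are $S\cup T_i$. All the test points are junctions.

\section{Coverings branched along the pencils}

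Put $m=n+4$. For a rational function $f_i$, denote by $k_i(a)$ the number of its critical points over $a$.

\begin{lemma}\label{f}
For each large $l$ there is a rational function $f_i=p_i/q_i$ of degree $d_i=1+2(m-1)l$ with the following properties.
\begin{enumerate}
\item[(i)] All its critical points have multiplicity $m$, and the set of critical values is $S\cup T_i$. As $l\to\infty$, we have $k_i(a)=O(1)$ for $a\in S$, and $k_i(b)=\frac{d_i}{2(m-1)}+O(1)$ for $b\in T_i$.
\item[(ii)] The only elements of $\Kl(\PP^1)$ preserving the function $k_i$ are the identity and, if $G\ne G_0$, complex conjugation.
\item[(iii)] If $G\ne G_0$, then $f_i$ is real and restricts to a diffeomorphism of $\R\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a branched covering $S^2\to\PP^1$ maps an arc without critical points homeomorphically onto an arc $\gamma$. Cut along it and insert cyclically $m-1$ copies of $\PP^1$ slit along $\gamma$. The source remains a sphere. The degree grows by $m-1$, and one critical point of multiplicity $m$ appears over each end of $\gamma$. The operation can be repeated on one of the new sheets along any arc disjoint from $\gamma$.

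Let $\gamma$ join $b_i$ to $b_i'$ in the upper half-plane, outside the disc $|a|\le\rho$. List arcs $\gamma_1,\dots,\gamma_k$ in this disc joining $0$ to the other points of $S$: two arcs to $s$, three to $2s$, and one to each remaining point. Starting from the identity map of $\PP^1$, perform the operations along the sequence of length $l$
$$\gamma,\ \bar\gamma,\ \gamma,\ \bar\gamma,\ \dots,\ \gamma_1,\ \gamma,\ \gamma_2,\ \gamma,\ \dots,\ \gamma_k,\ \gamma .$$
Then perform the mirror operations in the lower half-plane of the initial sphere. If $G=G_0$, replace the last mirror arc $\bar\gamma$ by $\gamma$. The pulled back complex structure gives a rational function satisfying (i).

If $G\ne G_0$, the mirror symmetry is a real structure on the source. Its fixed circle is the original $\R\PP^1$, near which nothing was changed. This gives (iii).

Finally, $k_i(s)=4$, $k_i(2s)=6$, $k_i(0)>6$, and $k_i=2$ on the rest of $S$. So a map preserving $k_i$ fixes $0,s,2s$. If $G=G_0$, we also have $k_i(b_i)\ne k_i(\bar b_i)$. This gives (ii).
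\end{proof}

Number the pencils from $1$ to $r$ and take
$$d_i=1+2(m-1)\,m\,r!\,(u+i),$$
where $u$ is large in terms of all previous choices. The $d_i$ are pairwise coprime and prime to $m$, and their ratios tend to $1$ as $u\to\infty$.

Let $\Pi=V\times(\PP^1)^r$. Denote by $t_i$ the coordinate on the $i$-th line and by $h_i$ its point class, and put $L_i=H+d_ih_i$. We define $Y\subset\Pi$ by the equations
$$F_i=A_i\,q_i(t_i)-B_i\,p_i(t_i)=0,\qquad i=1,\dots,r.$$
More generally, for a set $K$ of indices, $Y_K\subset V\times(\PP^1)^K$ is defined by the $F_i$ with $i\in K$. We write $V_i=Y_{\{i\}}$.

\begin{lemma}\label{sing}
The variety $Y_K$ is a normal complete intersection. Its singular points are the points $(P,t)$ such that $P$ is a junction of type $I\subset K$ and all the $t_i$, $i\in I$, are critical. They are ordinary hypersurface points of multiplicity $m$. The preimage $\widehat Z_i$ of $Z_i$, $i\in K$, is a smooth divisor of class $H-d_ih_i$.
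\end{lemma}

\begin{proof}
Consider $dF_i$ at a point $(v,t)\in Y_K$. If $v\notin Z_i$ and $t_i$ is not critical, it involves $dt_i$, which occurs in no other equation. If $v\notin Z_i$ and $t_i$ is critical, it is proportional to $d\ph_i$. If $v\in Z_i$, it is a nonzero combination of $dA_i$ and $dB_i$. By goodness the $dF_i$ are independent except at the points listed.

At such a point, choose local coordinates $\tau_i$, $i\in I$, on the lines so that $f_i=a_i+\tau_i^m$. Then $Y_K$ is the hypersurface
\begin{equation}\label{loc}
\Phi\bigl((a_i+\tau_i^m)_{i\in I}\bigr)=\sum_{i\in I}\lambda_i(P)\tau_i^m+\dots=0 .
\end{equation}
The divisor $\widehat Z_i$ is the zero set of $A_i/p_i=B_i/q_i$, and it is smooth by the same computation of differentials.
\end{proof}

Note that a local function on $V$ is constant modulo $\mm^m$ at a singular point of $Y_K$, where $\mm$ is the maximal ideal. Let $X_K$ be the blow-up of $Y_K$ at its singular points, and let $X$ be that of $Y$. These varieties are smooth. The components of the exceptional divisor $E\subset X$ are Fermat hypersurfaces of degree $m$ in $\PP^n$.

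Fix $j\in K$. In $X_{K\setminus j}\times\PP^1$, the hypersurface $F_j=0$ is singular at a finite set $\Omega$. It consists of the singular points of Lemma \ref{sing} whose type contains $j$. Let $W$ be the blow-up of $X_{K\setminus j}\times\PP^1$ at $\Omega$, and let $E_\Omega$ be the exceptional divisor. Then $X_K$ is a smooth divisor of class $L_j-mE_\Omega$ in the $(n+1)$-fold $W$.

\begin{lemma}\label{semi}
The class $\frac23L_j-mE_\Omega$ is semiample on $W$.
\end{lemma}

\begin{proof}
Fix $w\in W$, with image $(v,t_j)\in V\times\PP^1$. Since $H$ and $h_j$ are free, it is enough to find an effective $\Q$-divisor $\Theta$ on $X_{K\setminus j}\times\PP^1$ such that:
\begin{itemize}
\item $\Theta\sim_\Q\alpha H+\beta d_jh_j$ with $\alpha,\beta\le2/3$;
\item $\Theta$ has multiplicity $\ge m$ at each point of $\Omega$;
\item $w$ is not in the support of the total transform of $\Theta$ minus $mE_\Omega$.
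\end{itemize}

For $i\in K$ and a value $a$, let $R_{i,a}$ be the pull-back under $t_i$ of the reduced set of critical points over $a$. Put
$$\Theta_{j,a}=mR_{j,a},\qquad\Theta_{i,a}=m\Bigl(R_{i,a}+\frac{k_i(a)}{d_i}\widehat Z_i\Bigr)\quad(i\ne j).$$
These divisors have classes $d_jh_j$ and $H$, respectively, multiplied by the \emph{weight} $mk_i(a)/d_i$. The sum of all light weights is $o(1)$ as $u\to\infty$. A heavy weight is at most $3/5+o(1)$, since $m\ge6$.

Call $(i,a)$ \emph{forbidden} if $i\ne j$ and $v\in D_{i,a}$, or if $i=j$ and $f_j(t_j)=a$. If $(i,a)$ is not forbidden, $\Theta_{i,a}$ misses the image of $w$. We include in $\Theta$ all such divisors with $a$ light. This takes care of $\Omega$, except for the points over those junctions $P$, of type $I\ni j$, all of whose light values are forbidden.

If such a $P$ is a block junction, then $v$ lies on the $n$ members through $P$ with $i\ne j$. So $v$ is a junction with the same type and values as $P$.

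Each $\mathcal N_Q$ contains at most one such $P$. Indeed, $v$ lies on members of at least $n-1$ of the pencils $i\in I\setminus\{j\}$, namely those whose value at $P$ is light. By goodness it lies on at most one of their base loci. Every other value of $P$ is determined: it is the heavy value of $Q$, or $\ph_i(v)$, or $f_j(t_j)$. Thus $n$ values of $P$ are known, and they determine $P$. If $P\ne v$, we add to $\Theta$ a member of $|H_0|$ on $V$ passing through $P$ and not through $v$. It has multiplicity $\ge m$ at the points of $\Omega$ over $P$. These members contribute at most $\frac1{20}H$ in total.

It remains to treat the case where $v$ is a junction of type $I$ with $j\in I\subset K$. Let $a_i$ be its values. Over $v$, the divisors $R_{i,a_i}$, $i\in I$, have only points of $\Omega$ in common, and there they are the $n+1$ coordinate hyperplanes. So the strict transform of one of them misses $w$. We add the corresponding $\Theta_{i,a_i}$. It has multiplicity $m$ at all the points of $\Omega$ over junctions with the same type and values as $v$.

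Since $3/5+1/20<2/3$, the divisor $\Theta$ is as required.
\end{proof}

We use the following case of the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S1.1]{GM}. Let $W$ be a connected projective manifold of dimension $\ge3$, and let $W\to\PP^k$ be a generically finite morphism onto its image which contracts no divisor to a point. Then the preimage of any hyperplane is connected and has the same fundamental group as $W$. (In their notation, the hypotheses give $\hat n\ge2$.)

\begin{proposition}\label{lef}
The variety $X$ is connected and $\pi_1(X)\to\pi_1(V)$ is an isomorphism. If $\iota:X\to\Pi$ is the natural map, then $H^1(\Pi,T_\Pi)\to H^1(X,\iota^*T_\Pi)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{semi}, the class $[X_K]$ on $W$ is the sum of $\frac13L_j$ and a semiample class. So it is semiample and big. A divisor on which it is numerically trivial must be mapped to a point of $V\times\PP^1$. The only divisors mapped to points are the components of $E_\Omega$, and $[X_K]$ is ample on them. Hence $X_K$ is connected and $\pi_1(X_K)=\pi_1(W)=\pi_1(X_{K\setminus j})$. The first assertion follows by induction.

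By the Kawamata--Viehweg theorem, $H^q(W,\mathcal F(-X_K))=0$ for $q\le2$ if $\mathcal F$ is $\OO(2h_j)$ or $\OO(aH_0)$ with $a<N/3$. The same holds for $\mathcal F=T_V$. Indeed, there is an exact sequence of vector bundles $0\to T_V\to\mathcal M_0\to\mathcal M_1\to\mathcal M_2$, with locally free cokernel, in which the $\mathcal M_k$ are sums of powers of $H_0$. It is independent of $N$, which we take large.

So $H^1(X_K,\mathcal F)=H^1(X_{K\setminus j}\times\PP^1,\mathcal F)$ for these $\mathcal F$. Induction gives $H^1(X_K,\OO)=H^1(V,\OO)$ and $H^1(X,T_V)=H^1(V,T_V)$. Adding the index $j$ last, we get $H^1(X,\OO(2h_j))=H^1(V,\OO)\otimes H^0(\PP^1,\OO(2))$. Finally, $T_\Pi=T_V\oplus\bigoplus_j\OO(2h_j)$.
\end{proof}

\begin{proposition}\label{ample}
Put $L=\sum L_i$. Then $K_X-\frac12L$ is ample. In particular, so is $K_X$.
\end{proposition}

\begin{proof}
By adjunction, $K_Y=K_V+L-2\sum h_i$ and $K_X=K_Y-4E$. Apply Lemma \ref{semi} with $K$ the set of all indices, restrict to $X$ and sum over $j$. We find that $\frac23L-m(n+1)E$ is nef, and hence so is $\frac1{27}L-E$. As $L$ is ample on $Y$, the class $cL-E$ is ample for all $c>\frac1{27}$. Now
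$$K_X-\tfrac12L=4\bigl(\tfrac1{16}L-E\bigr)+\bigl(K_V+\tfrac14L-2\textstyle\sum h_i\bigr),$$
and the last term is nef for large $N$ and $u$.
\end{proof}

\section{Rigidity of the coverings}

\begin{proposition}\label{rigid}
$H^1(X,T_X)=0$.
\end{proposition}

We need two lemmas. Call a function of $t_i$ \emph{stationary} at a critical point of $f_i$ if it is constant there modulo $\tau_i^{m-1}$.

\begin{lemma}\label{wr}
Let $w$ be a binary form of degree $d_i$ such that $w/q_i$ is stationary at all the critical points with heavy values. Then $w\in\langle p_i,q_i\rangle$.
\end{lemma}

\begin{proof}
Otherwise the Wronskian of $w,p_i,q_i$ is a nonzero form of degree $3d_i-6$. At each of these points the two largest vanishing orders in $\langle w,p_i,q_i\rangle$ are at least $m-1$ and $m$. So the Wronskian vanishes there to order at least $2m-4$. This gives at least $4\frac{m-2}{m-1}d_i-O(1)\ge\frac{16}5d_i-O(1)$ zeros, which is too many.
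\end{proof}

\begin{lemma}\label{field}
Let $I$ be transversal. Let $(w_i)_{i\in I}$ be a section of $\ph_I^*T_{(\PP^1)^{n+1}}$ over a Zariski open subset of $V$, defined off the base loci. If $\sum\lambda_iw_i=0$ near $Q_{I,0}$, then $(w_i)$ is the image of a unique section of $T_V(e\Delta)$ over that open set. The same holds after twisting by a line bundle.
\end{lemma}

\begin{proof}
The relation says that $(w_i)$ is the image of a rational vector field. Outside codimension $2$, the map $\ph_I$ is the quotient map $V\to U$ followed by an immersion, by Lemma \ref{maps}(iii). Again outside codimension $2$, the quotient map is unramified off $\Delta$, and has the form $(x_1,x_2,\dots)\mapsto(x_1^k,x_2,\dots)$ with $k\le e$ along $\Delta$. This bounds the poles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $X_\eps$ be a deformation of $X$ over $\C[\eps]$, $\eps^2=0$.

\smallskip
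\emph{Step 1: the ambient space.} By Proposition \ref{lef}, $\iota$ extends to a map $\iota_\eps:X_\eps\to\Pi_\eps$ into a deformation of $\Pi$. We have
$$H^1(\Pi,T_\Pi)=H^1(V,T_V)\oplus\bigoplus_iH^1(V,\OO)\otimes\mathfrak{sl}_2 .$$
So $\Pi_\eps$ is a fiber product of $\PP^1$-bundles over a deformation $V_\eps$ of $V$. The $i$-th bundle is the projectivization of a deformation of $\OO^2$ with some class $\eta_i\in H^1(V,\OO)\otimes\mathfrak{sl}_2$.

Locally on the $i$-th bundle, lift the equation of the smooth hypersurface $V_i$ to $F_i+\eps\Gamma_i$. Its pull-back to $X_\eps$ has the form $\eps\Psi_i$. Subtracting from $\Gamma_i$ the normalized trace of $\Psi_i$ with respect to $X\to V_i$, we make this trace zero. This determines $F_i+\eps\Gamma_i$ up to a unit. We obtain a deformation $V_{i,\eps}$ of $V_i$ in the $i$-th bundle, and a global section $\Psi_i\in H^0(X,L_i)=H^0(Y,L_i)$ with zero trace.

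Let us describe such sections. The equation $F_j$ shows that the direct image of $\OO_{V_j}$ on $V$ is $\OO\oplus\mathcal K_j$, and that there are no higher direct images. Here $\mathcal K_j\cong(H^{-1})^{\oplus(d_j-1)}$ is the kernel of the trace. A frame of $\mathcal K_j\otimes H$ gives sections $e_{j\nu}\in H^0(V_j,H)$, $1\le\nu<d_j$. By the Koszul complex and the K\"unneth formula, the direct image of $\OO_Y$ on $V_i$ is the pull-back of $\bigotimes_{j\ne i}(\OO\oplus\mathcal K_j)$.

The fibers of $t_i:V_i\to\PP^1$ are connected and $H$ is ample on them. So $H^0(V_i,L_i-kH)$ is the space of binary forms of degree $d_i$ for $k=1$, and is zero for $k\ge2$. Therefore
\begin{equation}\label{psi}
\Psi_i=\sum_{j\ne i}\sum_\nu u_{ij\nu}(t_i)\,e_{j\nu},
\end{equation}
where the $u_{ij\nu}$ are forms of degree $d_i$.

\smallskip
\emph{Step 2: the condition at a singular point.} Let $p\in Y$ be a singular point over a junction $P$ of type $I$, and trivialize $\Pi_\eps$ near $p$. Consider the left side of \eqref{loc} as a function of the $\tau_i$. Its pull-back to $X_\eps$ is $\eps$ times a function on $X$. Locally on $X$, this function is a combination, with regular coefficients, of the partial derivatives of \eqref{loc}. So it vanishes to order $\ge m-1$ along the exceptional divisor, and belongs to $\mm^{m-1}\subset\OO_{Y,p}$.

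On the other hand, on $X_\eps$ we have $\Phi(\ph_I)=0$ and $f_i(t_i)=\ph_i+\eps(\Gamma_i-\Psi_i)/(B_iq_i)$. Hence
\begin{equation}\label{key}
\sum_{i\in I}\lambda_i(P)\,\frac{\Gamma_i-\Psi_i}{B_i\,q_i}\equiv0\pmod{\mm^{m-1}}.
\end{equation}
Modulo $\mm^{m-1}$ the local ring is $\C[\tau_i:i\in I]/(\tau)^{m-1}$. In it the functions on $V$, and the $t_j$ with $j\notin I$, are constants. Note also that if a sum of functions of separate variables $\tau_i$ vanishes in this ring, then each of them is stationary.

\smallskip
\emph{Step 3: the sections $\Psi_i$ vanish.} Let $j\notin I$. In \eqref{key} we may let $t_j$ run over the $d_j$ distinct preimages of $\ph_j(P)$, keeping the other coordinates of $p$ fixed. On this set, $1$ and the $e_{j\nu}$ are linearly independent functions. So \eqref{psi} and \eqref{key} give, for each $\nu$,
\begin{equation}\label{cross}
\sum_{i\in I}\frac{\lambda_i(P)}{B_i(P)}\,\frac{u_{ij\nu}(t_i)}{q_i(t_i)}\equiv0\pmod{\mm^{m-1}}.
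\end{equation}

Given $i\ne j$, choose a transversal $I$ containing $i$ and not $j$. Using the points $Q_{I,b}$, we see that for each $k\in I$ the function $u_{kj\nu}/q_k$ is stationary at all the critical points with heavy values. By Lemma \ref{wr}, $u_{kj\nu}=\alpha_kq_k+\alpha_k'p_k$ with constant $\alpha_k,\alpha'_k$.

Put $w_k=\alpha_kB_k+\alpha_k'A_k$. Then \eqref{cross} says that $\sum\lambda_kw_k/B_k^2=0$ at the test points of $(I,0)$. By (T2) this holds identically. Since $\ph_k^*T_{\PP^1}=H^{\otimes2}$ off $Z_k$, we may regard $(w_k)$ as a section of $\ph_I^*T_{(\PP^1)^{n+1}}\otimes H^{-1}$. By Lemma \ref{field} it comes from $H^0(T_V(e\Delta)\otimes H^{-1})=0$. Thus all the $\Psi_i$ vanish, and $X_\eps$ maps to each $V_{i,\eps}$.

\smallskip
\emph{Step 4: the pencils survive.} Fix $i$ and omit it from the notation, except in $V_{i,\eps}$. The line bundle of $V_{i,\eps}$ is $\widetilde H\otimes\OO(d)$ for some deformation $\widetilde H$ of $H$ on $V_\eps$. Since $H^1(V,H)=0$, the sections $A,B$ lift to sections $\widetilde A,\widetilde B$ of $\widetilde H$. Trivialize the $\PP^1$-bundle over affine open sets $V_\alpha\subset V$. There $V_{i,\eps}$ has an equation
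$$\widetilde Aq-\widetilde Bp+\eps\Gamma_\alpha=0,\qquad\Gamma_\alpha\in H^0(V_\alpha,H)\otimes\mathcal P,\qquad\Gamma_\alpha-\Gamma_\beta=\eta_{\alpha\beta}\cdot F .$$
Here $\mathcal P$ is the space of binary forms of degree $d$, on which $\mathfrak{sl}_2$ acts, and $\eta_{\alpha\beta}$ is a cocycle representing $\pm\eta$.

Let $c$ be a critical point with heavy value $b$. On the member $D_b$, the form $F=B(bq-p)$ vanishes to order $m$ at $c$. So $\eta_{\alpha\beta}\cdot F$ vanishes there to order $\ge m-1$. Therefore the Taylor coefficients of $\Gamma_\alpha/q$ at $c$, of orders $1,\dots,m-2$, glue to sections of $H$ on $D_b$. By \eqref{key} they vanish at the test points, and by (T1) they vanish identically.

The reduced subvariety $Z$ lies on every $D_b$. By Lemma \ref{wr}, $\Gamma_\alpha|_Z$ takes values in $\langle p,q\rangle$. In other words, modulo $\langle p,q\rangle$, the $\Gamma_\alpha$ are sections of $\mathcal I_Z(H)\otimes\mathcal P'$, where $\mathcal P'=\mathcal P/\langle p,q\rangle$.

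We have an exact sequence $0\to H^{-1}\to\OO^2\to\mathcal I_Z(H)\to0$, and $H^1(V,H^{-1})=0$. Hence $H^0(\mathcal I_Z(H))=\langle A,B\rangle$, and $H^1(\OO)^2\to H^1(\mathcal I_Z(H))$ is injective. The class of $\eta\cdot F=A(\eta\cdot q)-B(\eta\cdot p)$ vanishes in $H^1(\mathcal I_Z(H))\otimes\mathcal P'$. So $\eta\cdot p$ and $\eta\cdot q$ vanish in $H^1(\OO)\otimes\mathcal P'$.

Thus the components of $\eta$ in $\mathfrak{sl}_2$, with respect to a basis of $H^1(\OO)$, preserve $\langle p,q\rangle$. As vector fields they then vanish at all the critical points of $f$, and so $\eta=0$. We may now trivialize the bundle globally and take a single $\Gamma$. The same argument gives
$$\Gamma\in H^0(V,H)\otimes\langle p,q\rangle+\langle A,B\rangle\otimes\mathcal P .$$
Absorb these terms into the lifts of $A,B,p,q$. We conclude that $V_{i,\eps}\subset V_\eps\times\PP^1$ is given by
$$\widetilde\ph_i=\widetilde f_i(t_i),$$
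where $\widetilde\ph_i=\ph_i+\eps\dot\ph_i$ is a pencil on $V_\eps$ and $\widetilde f_i=f_i+\eps\dot f_i$ is a deformation of the map $f_i$.

\smallskip
\emph{Step 5: the light values do not move.} Condition \eqref{key} now reads
$$\sum_{i\in I}\lambda_i(P)\bigl(\dot\ph_i(P)-\dot f_i(t_i)\bigr)\equiv0\pmod{\mm^{m-1}}.$$
Every value of every pencil occurs at a junction: the light ones by \eqref{copy}, and the heavy ones at the marked points. The critical points over the values of $P$ may be chosen independently. Hence $\dot f_i$ is stationary at each critical point, and its value there is a function $\delta_i(a)$ of the critical value $a$ alone. At each junction $P$, with values $a_i$, we have
\begin{equation}\label{persist}
\sum_{i\in I}\lambda_i(P)\bigl(\dot\ph_i(P)-\delta_i(a_i)\bigr)=0 .
\end{equation}
This means that the \emph{deformed members} $\widetilde\ph_i=a_i+\eps\delta_i(a_i)$, $i\in I$, have a common $\C[\eps]$-point over $P$. An infinitesimal M\"obius transformation applied to both $\widetilde\ph_i$ and $\widetilde f_i$ changes $\delta_i$ by an arbitrary polynomial of degree $\le2$.

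Fix a cluster, with its indices as in the model. Take one of the lines \eqref{copy}, or one of the lines \eqref{mult} with $b\in S$. Write the relation on it as $\ph_0=\chi(\ph_i)$, where $\chi$ is affine. Its preimage $C\subset V$ is a smooth connected curve, cut out by $n-1$ members. The deformed members cut out a deformation $C_\eps$.

Let $a,\chi(a)\in S$. The divisor $\ph_i=a$ on $C$ is reduced and consists of block junctions. By \eqref{persist}, the deformed members corresponding to $(i,a)$ and $(0,\chi(a))$ cut the same divisor on $C_\eps$. If there are at least two such $a$, then $\widetilde\ph_0$ and $\widetilde\ph_i$ have two common fibers on $C_\eps$. Since $H^0(\OO_{C_\eps})=\C[\eps]$, they differ by a M\"obius transformation over $\C[\eps]$ deforming $\chi$. Therefore the function
$$a\mapsto\delta_0(\chi(a))-\chi'\,\delta_i(a)$$
agrees with a polynomial of degree $\le2$ on $S\cap\chi^{-1}(S)$. If there are fewer than two such $a$, this is trivially true.

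The lines \eqref{copy} allow us to normalize so that $\delta_i=\delta_0$ on $S$ throughout the cluster. The lines \eqref{mult} then give the hypothesis of Lemma \ref{arith} for $\delta_0$. After one more normalization, all the $\delta_i$ vanish on $S$.

\smallskip
\emph{Step 6: the deformation is trivial.} Let $I$ be transversal. By \eqref{persist} and (T3), $\sum_{i\in I}\lambda_i\dot\ph_i=0$ identically. Trivialize $V_\eps$ over the sets $V_\alpha$. By Lemma \ref{field}, on $V_\alpha$ we have $(\dot\ph_i)_{i\in I}=d\ph_I(\theta_\alpha)$, where $\theta_\alpha$ is a section of $T_V(e\Delta)$. The differences $\theta_\alpha-\theta_\beta$ form, up to sign, the Kodaira--Spencer cocycle of $V_\eps$, so they are regular. Thus the $\theta_\alpha$ define a section of $\mathcal Q$, which is zero by Lemma \ref{prep}.

So the $\theta_\alpha$ are regular. They trivialize $V_\eps$ in such a way that $\dot\ph_i=0$ for $i\in I$. Any other index $j$ forms a transversal set with $n$ elements of $I$, and the identity for this set gives $\dot\ph_j=0$. Now \eqref{persist} at the marked points shows that the $\delta_i$ vanish at the heavy values too.

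Hence $\dot f_i$, a section of $f_i^*T_{\PP^1}$, vanishes to order $m-1$ at each critical point. So it is the image under $df_i$ of a vector field on $\PP^1$, and a change of $t_i$ makes it zero. We have shown that $\Pi_\eps$ can be trivialized so that $\iota_\eps$ maps $X_\eps$ to $Y\times\operatorname{Spec}\C[\eps]$.

The deformation $\iota_\eps$ is then classified by a section of $\iota^*T_\Pi/T_X$ which vanishes outside $E$. The class of $X_\eps$ is its coboundary. Let $x_1=0$ be a local equation of $E$, and complete $x_1$ to coordinates $x_1,\dots,x_n$. The saturation of $T_X$ in $\iota^*T_\Pi$ is generated by $\partial/\partial x_1$ and the fields $x_1^{-1}\partial/\partial x_k$, $k\ge2$. So the torsion of $\iota^*T_\Pi/T_X$ is $T_E(-1)$. This sheaf has no sections, because the components of $E$ have ample canonical class. Therefore $X_\eps$ is trivial.
\end{proof}

\section{Automorphisms and real parts}

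Let $g\in G$ act on $\Pi$ by $(v,t)\mapsto(gv,t)$ if $g\in G_0$, and by $(v,t)\mapsto(gv,\bar t)$ otherwise. By Lemmas \ref{maps}(i) and \ref{f}(iii), this action preserves $Y$. It lifts to $X$ and gives an inclusion $G\subset\Kl(X)$.

\begin{proposition}\label{real}
For each real structure $\sigma\in G$, the map $X^\sigma\to V^\sigma$ is a diffeomorphism.
\end{proposition}

\begin{proof}
The real part $V^\sigma$ misses the base loci. So $Y^\sigma\subset V^\sigma\times(\R\PP^1)^r$ is given by the equations $f_i(t_i)=\ph_i(v)$. Each $f_i$ is a diffeomorphism of $\R\PP^1$. Hence $Y^\sigma$ is the graph of a smooth map on $V^\sigma$, and it contains no singular point of $Y$.
\end{proof}

\begin{proposition}\label{aut}
$\Kl(X)=G$.
\end{proposition}

\begin{proof}
Let $g\in\Kl(X)$. It acts on divisors by inverse image, and on functions by $f\mapsto f\circ g$ or $f\mapsto\overline{f\circ g}$. We denote both actions by $g^*$. They preserve $K_X$ and the intersection numbers.

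The divisor $E$ is covered by curves of canonical degree $4m$. By Proposition \ref{ample}, a curve not contained in $E$ has canonical degree greater than $\frac12\min(N,d_1,\dots,d_r)>4m$. So $g$ preserves $E$ and acts on $Y$.

We have $K_Y=(K_V+rH)+\sum(d_i-2)h_i$, and the first term is ample on $V$. If a curve in $Y$ is not contracted in $V$, then by Lemma \ref{maps}(iv) at least two of the $h_i$ are positive on it. The $d_i$ are distinct and $\max(d_i-2)<2\min(d_i-2)$. It follows that the curves of $K_Y$-degree $d_i-2$ are exactly the lines along which only $t_i$ varies. They sweep out $\widehat Z_i$. Thus $g$ preserves each $\widehat Z_i$, and on $X$
$$\xi:=g^*H-H\equiv d_i(g^*h_i-h_i)\qquad\text{for all }i.$$

Put $D=\prod d_i$. As the $d_i$ are pairwise coprime, the integer $\xi^2K_X^{n-2}$ is divisible by $D^2$. On the other hand, $H$, $g^*H$ and $K_X-H$ are nef. So
$$-\xi^2K_X^{n-2}\le2\,g^*H\cdot H\cdot K_X^{n-2}\le2\,g^*H\cdot K_X^{n-1}=2\,H\cdot K_Y^{n-1}.$$
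Compute the last number on $\Pi$, where $Y$ has class $\prod L_i$. Each nonzero term contains each $h_i$ once, with coefficient at most $d_i$. So this number is at most $cD$, where $c$ does not depend on $u$.

Since $\xi\cdot K_X^{n-1}=0$, the Hodge index theorem gives $\xi^2K_X^{n-2}\le0$, with equality only if $\xi\equiv0$. For large $u$ we conclude that $\xi\equiv0$, and therefore $g^*h_i\equiv h_i$.

The fibers of $t_i:X\to\PP^1$ are connected, since the lines in $\widehat Z_i$ are sections. Hence $t_i\circ g=g_i\circ t_i$ for some $g_i\in\Kl(\PP^1)$.

By Lemma \ref{maps}(iv), any $r-1$ of the $\ph_j$ generate $\C(U)$. As $X$ is irreducible of degree $D$ over $V$, the element $t_i$ has degree $d_i$ over $\C(V)(t_j:j\ne i)$. These two facts give
$$\C(t_i)\cap\C(t_j:j\ne i)=\C(\ph_i).$$
So $g^*$ preserves $\C(\ph_i)$, and $f_i\circ g_i=g_i'\circ f_i$ for some $g_i'\in\Kl(\PP^1)$. The map $g_i'$ preserves the function $k_i$.

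By Lemma \ref{f}(ii), $g$ can be anti-holomorphic only if $G\ne G_0$. Composing with an element of $G$, we may assume that $g$ is holomorphic. Then $g_i'$ is the identity and $g_i$ is a covering transformation of $f_i$. Its order divides $d_i$. If it is nontrivial, its fixed points are critical, so its order also divides $m$. Hence $g_i$ is the identity. Thus $g$ fixes the field $\C(t_1,\dots,t_r)=\C(X)^{G_0}$, and $g\in G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After the reduction of Lemma \ref{prep}, assertions (i)--(iv) are Propositions \ref{lef}, \ref{ample}, \ref{rigid}, \ref{real} and \ref{aut}. The number of components of $E$ tends to infinity with $u$, and their classes are independent. Hence $b_2(X)$ tends to infinity as well.
\end{proof}

\section{Three series of examples and remarks}

\noindent\textbf{Example I.} \emph{Rigid varieties with a prescribed group $\Kl$.}

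\begin{corollary}
Let $n\ge2$, let $G$ be a finite group, and let $\chi:G\to\Z/2$ be a homomorphism. There are infinitely many simply connected rigid $n$-folds $X$ with $(\Kl(X),\kl)\cong(G,\chi)$.
\end{corollary}

\begin{proof}
We use the Godeaux--Serre construction \cite{Se}. Let $G$ act on the projectivization $\PP$ of a sum of many copies of the regular representation, composing with conjugation when $\chi\ne0$. The locus where $G_0=\ker\chi$ does not act freely has codimension greater than $n$. Cut $\PP/G_0$ down to dimension $n$ by general very ample divisors, taken real if $\chi$ is nontrivial. The preimage $V\subset\PP$ is a smooth complete intersection, so it is simply connected, and $G$ acts on it faithfully. Apply Theorem \ref{main}.
\end{proof}

For example, the surjection $\Z/4\to\Z/2$ gives varieties which are isomorphic to their complex conjugates but have no real structure. The projection $\Z/2\times\mathfrak S_{2k-2}\to\Z/2$ gives varieties with exactly $k$ real structures up to conjugation.

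\medskip
\noindent\textbf{Example II.} \emph{Rigid varieties with a prescribed real part.}

\begin{lemma}\label{nash}
Every closed smooth manifold $M$ of dimension $n\ge2$, possibly empty or disconnected, is diffeomorphic to the real part of a simply connected projective $n$-fold.
\end{lemma}

\begin{proof}
If $M$ is empty, take a quadric without real points. Otherwise, by the Nash--Tognoli theorem \cite{To} and resolution of singularities, $M$ is the real part of a smooth real projective variety $V_0\subset\PP^k$ of pure dimension $n$, perhaps disconnected. Even twists do not change a bundle on the real part.

A globally generated even twist of $T_{V_0}$ is the pull-back of the universal quotient bundle $\mathcal E$ by a real map to a Grassmannian. This embeds $V_0$ in $Z_0=\PP^k\times\mathrm{Gr}$. Let $\mathcal E'$ be the kernel of a real surjection $\OO^c\to T_{Z_0}$. Embed $Z_0$ as the zero section of the simply connected variety $Z=\PP(\OO\oplus\mathcal E\oplus\mathcal E')$. The normal bundle $\nu$ of $M$ in $Z_\R$ satisfies $\nu\oplus TM\cong\R^c\oplus TM$. It is stably trivial of rank $c>n$, and hence trivial.

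Fix a real very ample bundle $\OO(1)$ on $Z$. By the Stone--Weierstrass theorem, for large $l$ there are $c-1$ real sections of $\mathcal I_{V_0}(2l)$ whose differentials are independent along $M$. This is an open condition, so we may take them general. On the blow-up of $Z$ along $V_0$ they define very ample divisors. These meet in a smooth $(n+1)$-fold $Z'$, which is simply connected by the Lefschetz theorem. The exceptional divisor cuts on $Z'$ a smooth divisor $C$ whose real part projects diffeomorphically onto $M$.

Add to $C$ a divisor $C'$ without real points, given by a sum of squares of high degree, so that $C+C'$ is very ample. A general small real perturbation of $C+C'$ is smooth and simply connected, and its real part is diffeomorphic to $M$.
\end{proof}

Theorem \ref{main} with $G=\Z/2$ now gives the rigid form of the Nash--Tognoli theorem.

\begin{corollary}\label{rn}
For every closed smooth manifold $M$ of dimension $n\ge2$ there are infinitely many simply connected rigid $n$-folds $X$ such that $\Kl(X)=\{1,\sigma\}$, where $\sigma$ is a real structure and $X^\sigma$ is diffeomorphic to $M$.
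\end{corollary}

\noindent\textbf{Example III.} \emph{Rigid varieties far from maximal.}

\begin{corollary}
Let $(V,\sigma)$ be a connected real projective manifold of dimension $n\ge2$, and let $c>0$. There is a rigid $n$-fold $X$ with exactly one real structure, with the same fundamental group and the same real part as $V$, such that
$$\dim H_*(X;\Z/2)-\dim H_*(X_\R;\Z/2)>c .$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $G=\{1,\sigma\}$. The real part stays fixed while $b_2(X)$ tends to infinity.
\end{proof}

In particular, for every closed $2$-manifold $M$ there are infinitely many deformation classes of simply connected surfaces which contain exactly one real surface, this surface being non-maximal with real part $M$.

\medskip
\noindent\textbf{A.} The range $n\ge2$ is optimal, since $\PP^1$ is the only curve with $H^1(T)=0$. The finiteness of $G$ is necessary, since $\Kl(X)$ is finite when $K_X$ is ample.

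\medskip
\noindent\textbf{B.} The surfaces of \cite{KK1} are strongly rigid: up to conjugation, the underlying smooth manifold has only one complex structure. We do not claim this for our varieties, and we do not know whether Corollary \ref{rn} holds with strong rigidity. For $n\ge3$ we also make no claim about limits of $X$ in non-K\"ahler families.

\end{document}
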